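\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{ann}{Assumption}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\EE{\mathcal{E}}
\def\KK{\mathcal{K}}
\def\JJ{\mathcal{J}}
\def\eps{\varepsilon}
\def\ii{\mathbf{i}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Lower large deviations for branching processes in random environment: the B\"ottcher case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A branching process in random environment $(Z_n:n\geq 0)$ is in the B\"ottcher case when every individual has at least two children. Below the growth rate of the least favorable environment, the known lower large deviation theorems then give an infinite rate.\\
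We find an asymptotic equivalent of $\log\P(Z_n\leq k_n)$ which is valid from the moderate deviations down to the zone where the probability is doubly exponentially small. It requires only a uniform $L\log L$ condition and a non-degeneracy condition. For elliptic environments we also obtain equivalents of the probabilities themselves, and the logarithmic asymptotics of the annealed left tail of the martingale limit. When there are finitely many reproduction laws, we show that the conditioned environment freezes, and that the rate function can be non-convex, with infinitely many phase transitions of first order.
\end{abstract}

\section{Introduction}
In a branching process in random environment (BPRE), a new reproduction law is drawn in each generation, independently of the past, and is shared by all the individuals of that generation. The model goes back to \cite{SW,AK}. A rare event may be caused by the environment, by the individuals or by both, and large deviation theory tells which of these happens. The upper deviations are treated in \cite{BK,BBup}. This paper is about the lower ones.

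Let $Q$ be a random probability measure on $\{0,1,2,\ldots\}$ and let the environment $\EE=(Q_1,Q_2,\ldots)$ consist of i.i.d.\ copies of $Q$. Given $\EE$ and $Z_0,\ldots,Z_{n-1}$, the population size $Z_n$ is a sum of $Z_{n-1}$ independent variables with law $Q_n$. We write $m_q$ and $f_q$ for the mean and the generating function of a law $q$. The \textbf{random walk associated with the environment} is
$$S_0=0,\qquad S_n=\log m_{Q_1}+\cdots+\log m_{Q_n},$$
and $X:=\log m_Q$ is its generic step. The sequence $W_n:=Z_ne^{-S_n}$ is a nonnegative martingale, with a.s.\ limit $W=W_\infty$. Probabilities conditioned on $\EE$ are called quenched and the others annealed.

Bansaye and Berestycki \cite{BaBe} found the exponential rate of $\P(1\leq Z_n\leq e^{\theta n})$ for supercritical processes which cannot die out. Bansaye and B\"oinghoff \cite{BB} allowed for extinction and weakened the moment conditions. In both works, the population stays bounded for a while and then follows an unfavorable environment. Further results on these deviations, on small values and on the left tail of $W$ are in \cite{BBsmall,HL,GLM,Sh,CZ}. One of the problems left open in \cite{BB} is the \textbf{B\"ottcher case}
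\begin{equation}\label{bott}
Q(0)=Q(1)=0\qquad\text{a.s.}
\end{equation}
Here the population cannot stay bounded. If $b$ is the smallest possible number of children and $\mu$ the smallest possible mean, then $Z_n$ can be as small as $b^n$, although $e^{S_n}\geq\mu^n$ in every environment. For $\log b<\theta<\log\mu$, the rate in \cite{BaBe,BB} is infinite.

We treat this case. Theorem \ref{main} gives one formula for $\log \P(Z_n\leq k_n)$, up to a factor $1+o(1)$, whenever $k_n/b^n\to\infty$ and the probability tends to zero. It involves a function $V$ defined by a deterministic control problem. Under an ellipticity condition, Theorem \ref{local} gives equivalents of the probabilities themselves and Theorem \ref{tailW} describes the annealed left tail of $W$. For finitely many reproduction laws, Theorem \ref{finite} identifies the conditioned environment and exhibits the phase transitions of $V$.

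For Galton--Watson processes, the logarithmic left tail of $W$ in the B\"ottcher case is due to Biggins and Bingham \cite{BiBi}. Fleischmann and Wachtel obtained logarithmic bounds for $\P(Z_n=k)$ in \cite{FW07} and the exact left tail of $W$ in \cite{FW09}; see also \cite{AD,BGMS}. In a random environment, Hambly \cite{Ha} bounded the quenched left tail of $W$, with an arbitrarily small loss in the exponent. Hou \cite{Hou} recently found the quenched doubly exponential rate for a low maximum of a branching random walk. We are not aware of an earlier determination of the annealed behavior of $Z_n$ in the doubly exponential zone. Two ideas are borrowed from the Galton--Watson literature: forcing minimal reproduction in the first generations, as in \cite{MO}, and the saddle point method combined with the B\"ottcher function, as in \cite{FO,FW09}. On the other hand, $V$ need not be convex, so it cannot in general be obtained as a Legendre transform.

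\section{Preliminaries}
Throughout, (\ref{bott}) holds and $m_Q<\infty$ a.s. We write $\P_z$ when $Z_0=z$, and $\P=\P_1$. For a law $q$, let $b_q$ be the smallest point of its support and put
$$\kappa_q(v):=-\log f_q(e^{-v}),\qquad I_q(y):=\sup_{v\geq0}\{\kappa_q(v)-vy\}.$$
The function $I_q$ is convex, nonincreasing and zero on $[m_q,\infty)$. The function $\kappa_q$ is concave on $[0,\infty)$ and satisfies
\begin{equation}\label{kappa}
b_q\leq\kappa_q'(v)\leq m_q,\qquad b_qv\leq\kappa_q(v)\leq b_qv-\log q(b_q).
\end{equation}
We set $f_{i,n}:=f_{Q_{i+1}}\circ\cdots\circ f_{Q_n}$ and $\kappa_{i,n}:=\kappa_{Q_{i+1}}\circ\cdots\circ\kappa_{Q_n}$, so that $\E[e^{-vZ_n}|\EE,Z_i=z]=e^{-z\kappa_{i,n}(v)}$. The extremal characteristics of the environment are
$$b:=\essinf b_Q\geq2,\qquad \mu:=\essinf m_Q,\qquad I(y):=\essinf I_Q(y).$$
They need not come from the same reproduction law. Note that $I(b)<\infty$.

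\begin{ann}\label{A1}
The function $G(a):=\esssup\sum_kQ(k)\,(k/m_Q-a)^+$ satisfies $\int_1^\infty G(a)\,da/a<\infty$.
\end{ann}
For a Galton--Watson process, this is the condition $\E[Z_1\log Z_1]<\infty$. It holds if $\sum_kQ(k)(k/m_Q)^p$ is bounded for some $p>1$, in particular under Assumption 3 of \cite{BB}. The mean $m_Q$ may have an arbitrary upper tail.

\begin{ann}\label{A2}
There is $c_0>0$ such that $\P\big(m_Q\leq\mu+\eta,\ Q([0,\mu))\geq c_0\big)>0$ for every $\eta>0$.
\end{ann}
By Markov's inequality, this is automatic unless $\mu$ is an integer. It prevents the laws of nearly minimal mean from all being nearly deterministic. It implies $b<\mu$, without which the zone $\log b<\theta<\log\mu$ is empty. We put
$$\lambda:=\mu/b>1,\qquad\gamma:=\log b/\log\lambda .$$

We use Cram\'er's theorem in the following form \cite[Theorem 2.2.3 and Corollary 2.2.19]{DZ}. If $Y_1,Y_2,\ldots$ are i.i.d.\ and nonnegative, and $J(y)=\sup_{v\geq0}\{-\log\E[e^{-vY_1}]-vy\}$, then for every $y$,
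\begin{equation}\label{cramer}
\P\Big(\sum_{l=1}^zY_l\leq zy\Big)\leq e^{-zJ(y)},\qquad
\lim_{z\to\infty}\tfrac1z\log\P\Big(\sum_{l=1}^zY_l\leq zy\Big)=-J(y).
\end{equation}
If the $Y_l$ are i.i.d.\ only given $\EE$, with quenched rate $J_\EE$, then (\ref{cramer}) holds for the annealed law with $J(y)=\essinf J_\EE(y)$. Indeed, the inequality can be integrated, and the lower bound in the limit follows from Fatou's lemma on the event $\{J_\EE(y)<J(y)+\eps\}$.

We now introduce the control problem. A \textbf{profile} is a sequence $z=(z_i)_{i\in\Z}$ of positive numbers such that
$$y_i:=z_i/z_{i-1}\in[b,\mu]\quad(i\in\Z),\qquad\lim_{i\to-\infty}z_ib^{-i}=1.$$
Then $z_i\geq b^i$, and $z_i\mu^{-i}$ decreases to a limit $z_\infty$ as $i\to+\infty$. The cost of $z$ is $\sum_iz_{i-1}I(y_i)$, and for $x>0$ we define
\begin{equation}\label{defV}
V(x):=\inf\Big\{\sum_{i\in\Z}z_{i-1}I(z_i/z_{i-1})\ :\ z\text{ is a profile and }z_\infty\leq x\Big\}.
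\end{equation}

\begin{prop}\label{propV}
Under Assumptions \ref{A1} \& \ref{A2}, $V$ is finite, positive, nonincreasing and continuous, and $V(x/\lambda)=bV(x)$. Thus $V(x)=x^{-\gamma}H(\log x)$, where $H$ is positive, continuous and has period $\log\lambda$.
\end{prop}

\section{Lower large deviations}
The role of the rate function is played by
$$\chi_n(k):=\inf\Big\{b^jV(x)-\log\P\big(x\,b^je^{S_{n-j}}\leq k\big)\ :\ 0\leq j\leq n,\ 1\leq x\leq\lambda\Big\},$$
where $j$ is an integer. It depends only on $V$ and on the random walk $S$.

\subsection{Main results}
\begin{theo}\label{main}
Let Assumptions \ref{A1} \& \ref{A2} hold and let $k_n/b^n\to\infty$. Then $\P(Z_n\leq k_n)\to0$ if and only if $\chi_n(k_n)\to\infty$, and in this case
$$\log\P(Z_n\leq k_n)\sim-\chi_n(k_n)\qquad(n\to\infty).$$
\end{theo}
For $\log\mu<\theta<\E[X]$, only $j=O(\log n)$ matters in $\chi_n(e^{\theta n})$, and we get back the rate function of $S$, as in \cite{BaBe,BB}. Below $\mu^n$, the theorem takes the following form.

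\begin{cor}\label{cor}
Let Assumptions \ref{A1} \& \ref{A2} hold and let $\log b<\theta<\log\mu$.

(i) We have $\lim_{n\to\infty}\frac1n\log\big(-\log\P(Z_n\leq e^{\theta n})\big)=\gamma(\log\mu-\theta)$.

(ii) If $-\log\P(X\leq\log\mu+\eta)\leq e^{o(1/\eta)}$ as $\eta\to0$, then
$$\log\P(Z_n\leq e^{\theta n})\sim-V(e^{\theta n}\mu^{-n}).$$
Moreover, let $g_i:=\max(b^i,e^{\theta n}\mu^{i-n})$. For some constant $K$,
$$\P\big(g_i/K\leq Z_i\leq Kg_i\text{ for all }i\leq n\ \big|\ Z_n\leq e^{\theta n}\big)\to1.$$

(iii) If $p_*:=\P(m_Q=\mu)>0$, $k_n/b^n\to\infty$ and $k_n/\mu^n\to0$, then
$$\log\P(Z_n\leq k_n)\sim n\log p_*-V(k_n\mu^{-n}).$$
\end{cor}
The condition in (ii) only excludes laws of $X$ which are doubly exponentially thin at their lower end. To go beyond logarithmic asymptotics, we assume ellipticity.

\begin{ann}\label{A3}
There is $\alpha>0$ such that a.s.\ $m_Q\leq1/\alpha$, $Q(b_Q)\geq\alpha$ and $Q(b_Q+1)\geq\alpha$.
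\end{ann}
This implies $m_Q\geq b_Q+\alpha$, and therefore Assumption \ref{A2}. Let $B_n:=b_{Q_1}\cdots b_{Q_n}$ be the smallest value of $Z_n$ given $\EE$. For $B_n<k<e^{S_n}$, define $v>0$, $\JJ$ and $\sigma>0$, which depend on $n$, $k$ and $\EE$, by
\begin{equation}\label{saddle}
\kappa_{0,n}'(v)=k,\qquad\JJ:=\kappa_{0,n}(v)-vk,\qquad\sigma^2:=-\kappa_{0,n}''(v).
\end{equation}

\begin{theo}\label{local}
Under Assumptions \ref{A1} \& \ref{A3}, as $ke^{-S_n}\to0$,
$$\P(Z_n=k|\EE)\sim\frac{e^{-\JJ}}{\sigma\sqrt{2\pi}},\qquad
\P(Z_n\leq k|\EE)\sim\frac{e^{-\JJ}}{(1-e^{-v})\,\sigma\sqrt{2\pi}},$$
uniformly in $n$, in the integers $k\geq2B_n$ and in $\EE$ outside a null set. If $k=k_n$ are integers with $k_n/b^n\to\infty$ and $k_n/\mu^n\to0$, then
\begin{equation}\label{annloc}
\P(Z_n=k_n)\sim\E\Big[\frac{e^{-\JJ}}{\sigma\sqrt{2\pi}};\,2B_n\leq k_n\Big],\qquad
\P(Z_n=k_n)=e^{O(n)}\,\P(Z_n\leq k_n).
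\end{equation}
\end{theo}
The proof of the quenched part does not use the independence of the $Q_i$. It applies to any varying environment which obeys the bounds in Assumptions \ref{A1} \& \ref{A3}.

The left tail of $W$ has its own exponent,
$$\gamma_W:=\essinf\frac{\log b_Q}{\log(m_Q/b_Q)}\leq\gamma,$$
which is positive under Assumption \ref{A3}. Put $p_d(\eta):=\P(b_Q=d,\ m_Q\geq d^{1+1/\gamma_W}e^{-\eta})$, and let $\mathcal D$ be the set of integers $d$ such that $p_d(\eta)>0$ for all $\eta>0$. It is not empty, since $b_Q$ takes finitely many values.

\begin{theo}\label{tailW}
Under Assumptions \ref{A1} \& \ref{A3}, the following hold as $x\to0$.

(i) We have $\log\big(-\log\P(W\leq x)\big)\sim\gamma_W\log(1/x)$.

(ii) If $-\log p_d(\eta)\leq e^{o(1/\eta)}$ as $\eta\to0$ for some $d\in\mathcal D$, then
$$\log\P(W\leq x)\sim-x^{-\gamma_W}H_W\big(\log(1/x)\big).$$
The function $H_W$ is positive and continuous, and $(\log d)/\gamma_W$ is a period of $H_W$ for every $d\in\mathcal D$. In particular, $H_W$ is constant if $\mathcal D$ contains two multiplicatively independent integers.
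\end{theo}

Finally, we consider finitely many reproduction laws, with no ties at the two extremes.

\begin{ann}\label{A4}
The law of $Q$ has a finite support $\KK$. Exactly one law $q^\flat\in\KK$ maximizes $q(b)$, and exactly one law $q^\sharp\in\KK$ has mean $\mu$.
\end{ann}
Given $n$, $j$ and a word $w=(w_{-L+1},\ldots,w_L)\in\KK^{2L}$, we define the environment
$$e(w):=(\underbrace{q^\flat,\ldots,q^\flat}_{j-L},\,w_{-L+1},\ldots,w_L,\,\underbrace{q^\sharp,\ldots,q^\sharp}_{n-j-L}),$$
and we write $\JJ_w$, $\sigma_w$ for the quantities (\ref{saddle}) in this environment.

\begin{theo}\label{finite}
Let Assumptions \ref{A1}, \ref{A3} \& \ref{A4} hold.

(i) Let $k_n$ be integers with $\frac1n\log k_n\to\theta\in(\log b,\log\mu)$, and define $j=j_n$ by $1\leq k_n/(b^j\mu^{n-j})<\lambda$. For every fixed $L$ large enough,
$$\P(Z_n=k_n)\sim C_\flat\sum_{w\in\KK^{2L}}\P\big((Q_1,\ldots,Q_n)=e(w)\big)\frac{e^{-\JJ_w}}{\sigma_w\sqrt{2\pi}},$$
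where
$$C_\flat:=\prod_{i\geq0}\frac{\E\big[(Q(b)/q^\flat(b))^{b^i}\big]}{\P(Q=q^\flat)}\in[1,\infty).$$
Let $l_n\to\infty$. Given $Z_n=k_n$, with probability tending to one, $Q_i=q^\flat$ for all $l_n\leq i\leq j-L$ and $Q_i=q^\sharp$ for all $j+L<i\leq n$.

(ii) On each compact subinterval of $(0,\infty)$, $V$ is the minimum of finitely many strictly convex analytic functions. If $q^\flat\neq q^\sharp$, then $V$ is not analytic, so $H$ is not constant.

(iii) If $\max_{q\in\KK}f_q$ is not differentiable at some point of $(0,1)$, then $V'(x-)>V'(x+)$ at some point $x$, hence at all the points $x\lambda^i$, $i\in\Z$. In particular, $V$ is not convex.
\end{theo}

\subsection{Interpretation}
The event $\{Z_n\leq e^{\theta n}\}$ with $\log b<\theta<\log\mu$ is realized in three stages. Until a generation $j$ close to $n(\log\mu-\theta)/\log\lambda$, almost all individuals have $b$ children. Around generation $j$, the population follows a profile, $Z_{j+i}\approx b^jz_i$, whose growth factor passes from $b$ to $\mu$. The step from $z_{i-1}$ to $z_i$ costs $b^jz_{i-1}I(y_i)$, because the environment which makes it cheapest can be selected at a negligible price. Afterwards the population is too large to deviate, and it follows an environment of nearly minimal mean.

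The two terms of $\chi_n$ are thus a demographic cost and an environmental cost, like those of the rate function in \cite{BB}. The difference is that the first is exponential in the length $j$ of the first stage, instead of linear. It is concentrated on a few generations around $j$, and since generations are discrete, a periodic function appears. When $0<p_*<1$, Corollary \ref{cor} (iii) shows that the demographic cost takes over at $k_n\asymp\mu^nn^{-1/\gamma}$.

A small value of $W$ is a different event. A large mean now helps, since it increases the normalization $e^{S_n}$. This is why $\gamma_W$ can be smaller than $\gamma$, although the two agree for Galton--Watson processes.

\subsection{Application to a model with two environments}
Let $Q$ take the two values
$$q^\flat=\tfrac12\delta_2+\tfrac14\delta_3+\tfrac14\delta_9,\qquad q^\sharp=\tfrac14\delta_2+\tfrac34\delta_3$$
with arbitrary positive probabilities. The means are $4$ and $11/4$, all four assumptions hold, and
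$$\gamma=\log2/\log(11/8)\approx2.18,\qquad\gamma_W=1.$$
The difference $f_{q^\flat}(s)-f_{q^\sharp}(s)=s^2(1-2s+s^7)/4$ has a simple zero in $(0,1)$. By Theorem \ref{finite}, $V$ has a corner in every period, at which the optimal word $w$ changes. Note that the walk $S$ is non-lattice, and that averaging over the environment still does not remove the oscillations.

\section{Proof of lower large deviations}
We first study $V$. Then we prove the lower and the upper bound of Theorem \ref{main}, and we turn to the finer results last. Assumptions \ref{A1} \& \ref{A2} are in force throughout. The letters $c$, $C$ denote positive deterministic constants which may change from line to line. We often use that $\P_z(Z_n\leq k)$ is nonincreasing in $z$.

\subsection{Large populations and proof of Proposition \ref{propV}}
For $0\leq n\leq\infty$, put
$$\psi_n(u):=-\log\E[e^{-uW_n}|\EE],\qquad J_n(x):=\sup_{u\geq0}\{\psi_n(u)-ux\}.$$

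\begin{lemma}\label{follow}
There is a deterministic function $\bar\omega$ with $\bar\omega(0+)=0$ such that a.s., for all $n\leq\infty$ and $u>0$,
$$u(1-\bar\omega(u))\leq\psi_n(u)\leq u.$$
For every $y<1$, there is $c(y)>0$ such that a.s.\ $J_n(y)\geq c(y)$ for all $n\leq\infty$, and
$$\P_z(Z_n\leq yze^{S_n}|\EE)\leq e^{-c(y)z}\qquad(z\geq1,\ n<\infty).$$
\end{lemma}
\begin{proof}
The upper bound on $\psi_n$ is Jensen's inequality. For $Y\geq0$ with mean one and $a>0$,
$$-\log\E[e^{-uY}]\geq\E\big[1-e^{-u\min(Y,a)}\big]\geq u\big(1-\E[(Y-a)^+]-ua\big).$$
Taking $a=u^{-1/2}$ gives $\kappa_Q(u/m_Q)\geq u(1-\omega(u))$, where $\omega(u):=G(u^{-1/2})+\sqrt u$ is nondecreasing. By Assumption \ref{A1}, $\bar\omega(u):=\sum_{i\geq0}\omega(u2^{-i})$ is finite and tends to $0$ with $u$.

Let $n<\infty$ and $v_i:=\kappa_{i,n}(ue^{-S_n})$, so that $v_0=\psi_n(u)$. By (\ref{kappa}), $m_{Q_i}v_i\leq ue^{-S_{i-1}}\leq u2^{1-i}$. Hence $v_{i-1}\geq m_{Q_i}v_i(1-\omega(u2^{1-i}))$. We may assume $\bar\omega(u)<1$, and multiplying these inequalities yields $v_0\geq u(1-\bar\omega(u))$. The case $n=\infty$ follows by dominated convergence. Finally, choose $u$ with $\bar\omega(u)\leq(1-y)/2$, put $c(y):=u(1-y)/2$ and use (\ref{cramer}).
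\end{proof}

A large population can be forced to stay below a profile $z$. From at most $N_s:=\lfloor Nz_{s-1}\rfloor$ individuals, the next generation has size at most $Nz_s$ with probability at least $\P_{N_s}(Z_1\leq N_sy_s)$. So the Markov property and the annealed form of (\ref{cramer}) give, for $i<l$,
\begin{equation}\label{force}
\liminf_{N\to\infty}\tfrac1N\log\P_{\lfloor Nz_i\rfloor}(Z_{l-i}\leq Nz_l)\geq-\sum_{s=i+1}^lz_{s-1}I(y_s),
\end{equation}
where $N$ is real. If $z_l\leq y\mu^{l-i}z_i$ and $Nz_i$ is an integer, then Lemma \ref{follow} bounds the same probability by $e^{-c(y)Nz_i}$. Taking $l$ large, we obtain for every $y<1$
\begin{equation}\label{tail}
z_\infty<yz_i\mu^{-i}\quad\Longrightarrow\quad\sum_{s>i}z_{s-1}I(y_s)\geq c(y)z_i.
\end{equation}

\begin{proof}[Proof of Proposition \ref{propV}]
We begin with $I$. By Lemma \ref{follow} with $n=1$, we have $I(y)\geq c(y/\mu)>0$ for $y<\mu$. Let $l\geq b$ be the largest integer smaller than $\mu$. On the event in Assumption \ref{A2}, $I_Q(l)\leq-\log c_0$ and $I_Q(\mu+\eta)=0$. Using convexity and letting $\eta\to0$, we get $I(y)\leq C(\mu-y)$ on $[l,\mu]$. So $I$ vanishes on $[\mu,\infty)$ and is continuous at $\mu$.

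Next, fix $y''\in(l,\mu)$. For $y\in[l,y'']$, the essential infimum defining $I(y)$ may be restricted to the event $\{I_Q(y'')\leq I(l)+1\}$. On this event,
$$Q([0,l])\geq f_Q(e^{-v})-e^{-v(l+1)}\geq e^{-I(l)-1-vy''}-e^{-v(l+1)},$$
which is a positive constant for $v$ large and fixed. Thus $I_Q(l)\leq C$ there, and these convex functions $I_Q$ are uniformly Lipschitz on compact subsets of $(l,y'']$. We conclude that $I$ is continuous on $(l,\mu]$.

Clearly $V$ is nonincreasing. The profile $z_i=\max(b^i,\mu^i)$ shows that $V(1)\leq I(b)/(b-1)$. The map $(z_i)\mapsto(bz_{i-1})$ is a bijection of the set of profiles, which multiplies the cost by $b$ and divides $z_\infty$ by $\lambda$. This proves $V(x/\lambda)=bV(x)$. As $z_0\geq1$, (\ref{tail}) gives $V(1/3)\geq c(1/2)$. So $V$ is finite and positive everywhere.

For continuity, fix $x_0>0$ and $y'\in(l,\mu)$, and put $A:=V(x_0)+1$. Take a profile of cost at most $A$ and let $i$ be the first index with $z_{i-1}>A/I(y')$. Then $y_i>y'$ and $z_{i-1}\leq\mu A/I(y')$. Replace $y_i$ by $(1-\delta)y_i$, with $\delta$ small, and keep the other ratios. This multiplies $z_\infty$ by $1-\delta$. Only the $i$-th term of the cost can increase, and by the continuity of $I$ the increase tends to $0$ with $\delta$, uniformly over such profiles. Hence $V((1-\delta)x)-V(x)\to0$ uniformly in $x\geq x_0$.
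\end{proof}

\subsection{Proof of the lower bound for Theorem \ref{main}}
In this section and the next, $k=k_n$ satisfies $k_n/b^n\to\infty$, and $\chi:=\chi_n(k_n)$. The choice $j=n-l$, $x=1$ gives $\chi\leq b^{n-l}V(1)+o(1)$ for each fixed $l$, so that
\begin{equation}\label{small}
\chi=o(b^n).
\end{equation}
Fix $\eps\in(0,1/4)$. Since $t\mapsto\log V(e^t)$ is uniformly continuous, we can choose an integer $N$ such that the points $x_a:=h^a$, where $h:=\lambda^{1/N}$, satisfy
\begin{equation}\label{grid}
V(x_a)\leq(1+\eps)V(x_{a+3})\qquad(a\in\Z).
\end{equation}
Constants may now depend on $\eps$.

\begin{lemma}\label{lower}
For $n$ large enough, $\log\P(Z_n\leq k)\geq-(1+\eps)^2\chi-C$.
\end{lemma}
\begin{proof}
We first claim that there are $L$ and $j_0$ such that for $j\geq j_0$ and $-1\leq a\leq N$,
\begin{equation}\label{winlow}
\log\P(Z_{j+L}\leq x_ab^j\mu^L)\geq-(1+\eps)b^jV(x_a).
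\end{equation}
By the continuity of $V$, there is a profile with $z_\infty<x_a$ and cost at most $(1+\eps/2)V(x_a)$. For large $L$, we have $z_L\leq x_a\mu^L$. By Jensen's inequality,
$$\P(Z_{j-L}=b^{j-L})=\prod_{i<j-L}\E[Q(b)^{b^i}]\geq\exp(-C_0b^{j-L}),\qquad C_0:=-\log\E[Q(b)].$$
As $b^{j-L}\leq b^jz_{-L}$, we can then apply (\ref{force}) between the indices $-L$ and $L$, at the scale $b^j$. The claim follows once $C_0b^{-L}<\eps V(x_a)/2$.

Now take a pair $(j,x)$ which achieves the infimum $\chi$ up to $1$. By (\ref{small}), $n-j\to\infty$. Let $j':=\max(j,j_0)$, let $a$ be such that $x_a\leq x<x_{a+1}$, and consider
$$F:=\big\{x_ab^{j'}\mu^Le^{S_n-S_{j'+L}}\leq k\big\}.$$
Since all the means are at least $\mu$, we have $\P(F)\geq\P(xb^je^{S_{n-j}}\leq k)$. The event $F$ is independent of $\{Z_{j'+L}\leq x_{a-1}b^{j'}\mu^L\}$. On their intersection, $\E[Z_n|\EE,Z_{j'+L}]\leq k/h$, so $Z_n\leq k$ with conditional probability at least $1-1/h$. By (\ref{winlow}),
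$$\log\P(Z_n\leq k)\geq-(1+\eps)b^{j'}V(x_{a-1})+\log\P(xb^je^{S_{n-j}}\leq k)-C.$$
It remains to note that $b^{j'}\leq b^j+b^{j_0}$ and that $V(x_{a-1})\leq(1+\eps)V(x)$ by (\ref{grid}).
\end{proof}

\subsection{Proof of the upper bound for Theorem \ref{main}}
For $L\geq1$ and $0\leq j\leq n-L$, let
$$T_j:=\frac{k}{b^j\mu^Le^{S_n-S_{j+L}}}.$$
This variable measures the room which the environment after generation $j+L$ leaves to the profile.

\begin{lemma}\label{window}
Let $L\leq j\leq n-L$, $y<1$ and $xb^j\mu^L\geq1$. On the event $\{T_j\leq yx\}$,
$$\P(Z_n\leq k\,|\,Q_{j+L+1},\ldots,Q_n)\leq(xb^j\mu^L)^{2L}e^{-b^j(V(x)-I(b)b^{-L})}+e^{-c(y)xb^j\mu^L}.$$
\end{lemma}
\begin{proof}
If $Z_{j+L}>xb^j\mu^L$, then $k\leq yZ_{j+L}e^{S_n-S_{j+L}}$, and Lemma \ref{follow} gives the second term. The opposite event is independent of $Q_{j+L+1},\ldots,Q_n$. Since $Z_{j-L}\geq b^{j-L}$, (\ref{cramer}) bounds its probability by
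$$\P_{b^{j-L}}(Z_{2L}\leq xb^j\mu^L)\leq\sum\exp\Big(-\sum_{i=-L+1}^Ln_{i-1}I(n_i/n_{i-1})\Big).$$
The outer sum runs over the integer sequences with $n_{-L}=b^{j-L}$, $n_i\geq bn_{i-1}$ and $n_L\leq xb^j\mu^L$. There are at most $(xb^j\mu^L)^{2L}$ of them. To such a sequence we attach the profile whose ratios are $b$ for $i\leq-L$, $\min(n_i/n_{i-1},\mu)$ for $-L<i\leq L$, and $\mu$ for $i>L$. It satisfies $z_i\leq b^{-j}n_i$ for $|i|\leq L$, and hence $z_\infty\leq x$. As $I$ vanishes on $[\mu,\infty)$,
$$V(x)\leq I(b)b^{-L}+b^{-j}\sum_{i=-L+1}^Ln_{i-1}I(n_i/n_{i-1}),$$
which gives the first term.
\end{proof}

\begin{lemma}\label{upper}
For $n$ large enough, $\log\P(Z_n\leq k)\leq-(1-3\eps)\chi+C$.
\end{lemma}
\begin{proof}
Let $1\leq a\leq N+1$. We apply Lemma \ref{window} with $y=1/h$ and $x=x_{a+1}$. If $L$ and then $j_0$ are large enough, we get for $j_0\leq j\leq n-L$
\begin{equation}\label{up1}
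\P(Z_n\leq k\,|\,Q_{j+L+1},\ldots,Q_n)\leq2e^{-(1-\eps)b^jV(x_{a+1})}\qquad\text{on }\{T_j\leq x_a\}.
\end{equation}
If $T_j\geq x_a$ and the means of $Q_{j+1},\ldots,Q_{j+L}$ are at most $\mu h^{1/L}$, then $x_{a-1}b^je^{S_n-S_j}\leq k$. The second condition is independent of the first and has a fixed positive probability. So the definition of $\chi$ yields
\begin{equation}\label{up2}
\P(T_j\geq x_a)\leq Ce^{-\chi+b^jV(x_{a-1})}.
\end{equation}

Let $j_1$ be the first $j\geq j_0$ with $b^jV(x_2)\geq\chi$. Then $j_1\leq C\log(2+\chi)$, and $j_1\leq n-L$ for large $n$ by (\ref{small}). Looking at the first $j\geq j_0$ with $T_j\geq x_1$, we see that one of the following events occurs:
\begin{enumerate}
\item[(a)] $x_a\leq T_j\leq x_{a+1}$, for some $j_0\leq j\leq j_1$ and $1\leq a\leq N$;
\item[(b)] $T_{j-1}\leq x_1$ and $T_j\geq x_{N+1}$, for some $j_0<j\leq j_1$;
\item[(c)] $T_{j_0}\geq x_{N+1}$;
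\item[(d)] $T_{j_1}\leq x_1$.
\end{enumerate}
We bound their contributions to $\P(Z_n\leq k)$. For fixed $j$ and $a$, (\ref{up1}), (\ref{grid}) and (\ref{up2}) show that (a) contributes at most
$$2\,\P(T_j\geq x_a)\,e^{-(1-\eps)b^jV(x_{a+2})}\leq2\Big(\P(T_j\geq x_a)\,e^{-b^jV(x_{a-1})}\Big)^{1-2\eps}\leq Ce^{-(1-2\eps)\chi}.$$
The event (b) depends only on $Q_{j+L},\ldots,Q_n$, so we may use (\ref{up1}) at $j-1$. Since $b^{j-1}V(x_2)=b^jV(x_{N+2})$, the same computation applies with $a=N+1$. The event (c) has probability at most $Ce^{-\chi}$ by (\ref{up2}), and (d) contributes at most $2e^{-(1-\eps)\chi}$ by (\ref{up1}). Altogether, $\P(Z_n\leq k)\leq C\log(2+\chi)\,e^{-(1-2\eps)\chi}$.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}
Since $\eps$ is arbitrary, Theorem \ref{main} follows from Lemmas \ref{lower} and \ref{upper}.

\begin{proof}[Proof of Corollary \ref{cor}]
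Let $k\leq\mu^n$. A pair $(j,x)$ gives a finite value in the definition of $\chi_n(k)$ only if $xb^j\mu^{n-j}\leq k$, and then
\begin{equation}\label{chi1}
b^jV(x)=V(x\lambda^{-j})\geq V(k\mu^{-n}).
\end{equation}
Conversely, if $t\geq0$ and $ke^{-t}\geq b^n$, we can write $ke^{-t}=xb^j\mu^{n-j}$ with $0\leq j\leq n$ and $1\leq x<\lambda$. Therefore
\begin{equation}\label{chi2}
V(k\mu^{-n})\leq\chi_n(k)\leq V(ke^{-t}\mu^{-n})-n\log\P(X\leq\log\mu+t/n).
\end{equation}
Taking $t=\eta n$ and then letting $\eta\to0$ proves (i).

For (ii), let $k=e^{\theta n}$ and take $t$ small and fixed. The last term in (\ref{chi2}) is at most $e^{o(n)}$, while $V(k\mu^{-n})$ grows exponentially. Since $V(xe^{-t})/V(x)\to1$ uniformly in $x$ as $t\to0$, the equivalent follows. Now let $j$ be the first index with $k\mu^{j-n}\geq b^j$. Then $g_j\in[b^j,\lambda b^j)$, and we have just shown that $\P(Z_n\leq k)\geq e^{-Cb^j}$. If $Z_i>Kg_i$, then $Z_{i'}\geq Kg_{i'}/\lambda$ for $i'=\max(i,j)$. For $K\geq2\lambda$, Lemma \ref{follow} applied from generation $i'$ gives
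$$\P(Z_n\leq k,\ Z_i>Kg_i\text{ for some }i\leq n)\leq n\,e^{-c(1/2)Kb^j/\lambda}.$$
For $i\leq j+l$ we have $Z_i\geq b^i\geq\lambda^{-l-1}g_i$. Lemma \ref{follow} applied from generation $j+l$ then gives
$$\P(Z_i<\lambda^{-l-1}g_i/2\text{ for some }i\leq n)\leq n\,e^{-c(1/2)b^{j+l}}.$$
Both bounds are $o(e^{-Cb^j})$ when $K$ and $l$ are large constants.

For (iii), the upper bound on $\chi_n(k_n)$ is (\ref{chi2}) with $t=0$. For the lower bound, consider a pair $(j,x)$. If $b^j\geq n^2$, then $n=o(b^jV(x))$ and (\ref{chi1}) suffices. If $b^j<n^2$, then $j=O(\log n)$, and for every $s>0$,
$$\P(xb^je^{S_{n-j}}\leq k_n)\leq\P(e^{S_{n-j}}\leq\mu^n)\leq\mu^{sj}\,\E\big[(\mu/m_Q)^s\big]^{n-j}.$$
The expectation tends to $p_*$ as $s\to\infty$. If $p_*<1$, this probability is therefore at most $p_*^{\,n-o(n)}$, and the same bound is trivial if $p_*=1$. Together with (\ref{chi1}), this completes the proof.
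\end{proof}

\subsection{Proof of Theorem \ref{local}}
From now on, Assumption \ref{A3} holds. The increments of $D_i:=S_i-\log B_i$ then lie between two positive constants. Iterating (\ref{kappa}) and using $\sum_{s<i}B_s\leq B_i$, we get
\begin{equation}\label{sand}
B_iv\leq\kappa_{0,i}(v)\leq B_i(v+C).
\end{equation}
A superscript $(i)$ will refer to the shifted environment $(Q_{i+1},Q_{i+2},\ldots)$. We have $\psi_n(u)=\kappa_{0,i}\big(\psi^{(i)}_{n-i}(ue^{-S_i})\big)$ for finite $i\leq n\leq\infty$, so (\ref{sand}) gives
\begin{equation}\label{sandJ}
B_i\,J^{(i)}_{n-i}(xe^{D_i})\leq J_n(x)\leq B_i\big(J^{(i)}_{n-i}(xe^{D_i})+C\big).
\end{equation}

\begin{lemma}\label{order}
Let $0<x\leq1/2$ and let $j$ be the last index with $xe^{D_j}\leq1/2$. If $n=\infty$ or $xe^{D_n}\geq2$, then
$$cB_j\leq J_n(x)\leq J_n(x/2)\leq CB_j.$$
\end{lemma}
\begin{proof}
The first inequality follows from (\ref{sandJ}) with $i=j$ and Lemma \ref{follow}. For the last one, apply (\ref{sandJ}) to $x/2$ and the first $i$ with $xe^{D_i}\geq2$. Then $J^{(i)}_{n-i}(xe^{D_i}/2)=0$, and $B_i\leq CB_j$ because $i-j$ is bounded.
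\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
We use Lemma \ref{order} with $x=ke^{-S_n}$, for which $xe^{D_n}=k/B_n\geq2$ and $J_n(x)=\JJ$. Then $j<n$, and $j\to\infty$ uniformly as $x\to0$. Put
$$K:=\kappa_{0,n},\qquad M:=e^{S_n-S_j},\qquad v_i:=\kappa_{i,n}(v),\qquad R:=\log(2/\alpha).$$
By the definition of $j$, we have $cB_jM\leq k\leq B_jM$.

\emph{Step 1: the saddle point.} We have $vk/2\leq K(v)-vk/2\leq J_n(x/2)\leq CB_j$, so $v\leq C/M$. On the other hand, $cB_j\leq\JJ\leq K(v)\leq B_{j-l}(v_{j-l}+C)$ by (\ref{sand}). We can therefore fix a constant $l$ such that $v_{j-l}\geq R+1$. As $v_{j-l}\leq\alpha^{-l}v_j\leq\alpha^{-l}Mv$, the three numbers $Mv$, $v_j$ and $v_{j-l}$ lie between positive constants.

\emph{Step 2: analytic bounds.} For $\Re\zeta>R$, we have $f_Q(e^{-\zeta})=Q(b_Q)e^{-b_Q\zeta}(1+g)$ with $|g|\leq1/2$. So $\kappa_Q$ extends analytically to this half-plane, where
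\begin{equation}\label{half}
|\kappa_Q(\zeta)-b_Q\zeta|\leq C,\qquad\Re\kappa_Q(\zeta)\geq\kappa_Q(\Re\zeta)>R.
\end{equation}
Hence $\kappa_{0,j-l}$ is analytic there, and $|\kappa_{0,j-l}(\zeta)|\leq B_j(|\zeta|+C)$. The function $\zeta\mapsto f_{j-l,n}(e^{-\zeta})$ has derivative bounded by $CM$ for $\Re\zeta>0$, and it equals $e^{-v_{j-l}}\geq c$ at $v$. Thus, on a disc of radius $c/M$ around $v$, the function $\kappa_{j-l,n}$ is analytic and differs from $v_{j-l}$ by less than $1$. On this disc, $K$ is analytic and $|K|\leq CB_j$. By Cauchy's inequalities, $\sigma^2\leq CB_jM^2$, and $|K'''|\leq CB_jM^3$ on the disc of half the radius.

\emph{Step 3: the variance.} The three functions in $K=\kappa_{0,j-1}\circ\kappa_{Q_j}\circ\kappa_{j,n}$ are increasing and concave, so
$$\sigma^2\geq B_{j-1}\,\big(-\kappa_{Q_j}''(v_j)\big)\,\kappa_{j,n}'(v)^2.$$
The middle factor is the variance of the law proportional to $Q_j(a)e^{-av_j}$. This law gives mass at least $c$ to both $b_{Q_j}$ and $b_{Q_j}+1$, so the factor is at least $c$. By concavity and (\ref{sand}), $\kappa_{0,j}'(v_j)\leq\kappa_{0,j}(v_j)/v_j\leq CB_j$. Hence $\kappa_{j,n}'(v)=k/\kappa_{0,j}'(v_j)\geq cM$, and $\sigma^2\geq cB_jM^2$.

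Let $\widetilde P(a):=e^{K(v)-va}\,\P(Z_n=a|\EE)$ be the tilted law, with characteristic function $\phi(t)=f_{0,n}(e^{-v+\ii t})/f_{0,n}(e^{-v})$. By Taylor's formula, there is a constant $\eta>0$ such that for $|t|\leq\eta/M$,
\begin{equation}\label{gauss}
e^{-\ii kt}\phi(t)=\exp\big(-\sigma^2t^2/2+O(|\sigma t|^3B_j^{-1/2})\big),\qquad|\phi(t)|\leq e^{-\sigma^2t^2/4}.
\end{equation}

\emph{Step 4: the other frequencies.} Let $\eta/M\leq|t|\leq\pi$ and $\zeta:=v-\ii t$, so that $|\zeta|\leq C|t|$. We claim that for some $i\in(j,n]$, the numbers $s:=e^{-v_i}$ and $s':=f_{i,n}(e^{-\zeta})$ satisfy
\begin{equation}\label{claim}
|s'-s|\geq c,\qquad\text{and moreover}\qquad|t|\leq\pi e^{S_i-S_n}.
\end{equation}
For $\Re\xi\geq0$, we have $|e^{-\xi}-1+\xi|\leq2\min(|\xi|,|\xi|^2)\leq C(e^{-|\xi|}-1+|\xi|)$. Since $W^{(i)}_{n-i}$ has quenched mean one, Lemma \ref{follow} implies that
\begin{equation}\label{ui}
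\E\big[e^{-\xi W^{(i)}_{n-i}}\big|\EE\big]=1-\xi+o(|\xi|)\qquad(\xi\to0,\ \Re\xi\geq0),
\end{equation}
uniformly in $i$, $n$ and $\EE$. Let $\eta'<\eta$ be a small constant. If $|t|>\eta'$, then (\ref{claim}) holds with $i=n$. Otherwise, let $i$ be the first index with $|t|e^{S_n-S_i}\leq\eta'$. Then $i>j$ and $|t|e^{S_n-S_i}\geq\alpha\eta'$. If $\eta'$ is small enough, (\ref{ui}) with $\xi=\zeta e^{S_n-S_i}$ gives $|\Im s'|\geq\alpha\eta'/2$. This proves (\ref{claim}).

Since $|s'|\leq s$ and $c\leq s\leq1$, (\ref{claim}) implies $\Re s'\leq s-c$. With $q=Q_i$, we deduce
$$|q(b_q)+q(b_q+1)s'|\leq q(b_q)+q(b_q+1)s-c,$$
and therefore $|f_q(s')|\leq e^{-c}f_q(s)$. As $Z_{i-1}\geq B_{i-1}$, it follows that $|\phi(t)|\leq e^{-cB_{i-1}}$. Summing over the possible values $i=j+r$, we get
\begin{equation}\label{minor}
\int_{\eta/M\leq|t|\leq\pi}|\phi(t)|\,dt\leq\frac{2\pi}M\sum_{r\geq1}\alpha^{-r}e^{-c2^{r-1}B_j}=o(1/\sigma).
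\end{equation}

\emph{Step 5: conclusion.} By Fourier inversion, (\ref{gauss}) and (\ref{minor}),
$$\sup_{a\in\Z}\big|\sigma\sqrt{2\pi}\,\widetilde P(k-a)-e^{-a^2/(2\sigma^2)}\big|\to0,$$
uniformly. Moreover, $\P(Z_n=k-a|\EE)=e^{-\JJ-va}\widetilde P(k-a)$. Taking $a=0$ gives the first quenched equivalent. Summing over $a\geq0$ gives the second, because $v\sigma\geq cB_j^{1/2}\to\infty$.

For (\ref{annloc}), note that $x\leq k_n\mu^{-n}\to0$ in every environment. If $2B_n>k_n$, then $xe^{D_i}\leq1/2$ for some $i\geq n-C$, and (\ref{sandJ}) gives $\P(Z_n\leq k_n|\EE)\leq e^{-cb^n}$. By Lemma \ref{lower} and (\ref{small}), $\P(Z_n\leq k_n)=e^{-o(b^n)}$. If $2B_n\leq k_n$, then $1-e^{-v}\geq c\alpha^n$ by Step 1. Integrating the quenched equivalents now yields $\P(Z_n=k_n)\geq c\alpha^n\P(Z_n\leq k_n)$. So the environments with $2B_n>k_n$ are negligible for $\P(Z_n=k_n)$ as well, and (\ref{annloc}) follows.
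\end{proof}

\subsection{Proof of Theorem \ref{tailW}}
Put $U(x):=\essinf J_\infty(x)$, and $g(t):=e^{-\gamma_Wt}U(e^{-t})$ for $t\geq\log2$. For $d\in\mathcal D$, let $a_d:=(\log d)/\gamma_W$.

\begin{lemma}\label{periodic}
There is a positive continuous function $H_W$, which has every $a_d$, $d\in\mathcal D$, as a period, such that $g(t)-H_W(t)\to0$ as $t\to\infty$.
\end{lemma}
\begin{proof}
By the definition of $\gamma_W$, we have $B_j\geq e^{\gamma_WD_j}$. So Lemma \ref{order} shows that $g$ is finite and $g\geq c$. The same lemma and convexity give, for $x,\delta\leq1/2$,
$$J_\infty((1-\delta)x)\leq J_\infty(x)+2\delta J_\infty(x/2)\leq(1+C\delta)J_\infty(x).$$
This inequality passes to the nonincreasing function $U$, so $\log g$ is Lipschitz.

Let $d\in\mathcal D$. With positive probability, $b_{Q_1}=d$ and $D_1\geq a_d-\eta$, and this event is independent of $J^{(1)}_\infty$. So (\ref{sandJ}) with $i=1$ gives $U(x)\leq d\,(U(xe^{a_d-\eta})+C)$. Letting $\eta\to0$, we obtain
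$$g(t+a_d)\leq g(t)+Ce^{-\gamma_Wt}.$$
Thus $g(t)+2Ce^{-\gamma_Wt}$ does not increase when $t$ is increased by $a_d$. Hence $g(t+ra_d)$ converges as $r\to\infty$, and by equicontinuity the convergence is uniform over a period. The limit $H_W$ is positive, continuous and $a_d$-periodic, and $g-H_W\to0$. For any other $d'\in\mathcal D$, the same argument shows that $g(t+a_{d'})-g(t)\to0$. The periodic function $H_W(t+a_{d'})-H_W(t)$ then tends to $0$, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tailW}]
By (\ref{cramer}), $\P(W\leq x)\leq e^{-U(x)}$. With Lemma \ref{periodic}, this gives the upper bound on the probability in both parts.

For the lower bounds, let $d\in\mathcal D$. In each of the first $r$ generations, we require that the environment belongs to the event defining $p_d(\eta)$ and that every individual has $d$ children. Then $Z_r=d^r$ and $e^{S_r}\geq d^re^{r(a_d-\eta)}$, so
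\begin{equation}\label{lowW}
\P(W\leq x)\geq p_d(\eta)^r\,\alpha^{d^r}\,\P_{d^r}\big(W\leq d^rxe^{r(a_d-\eta)}\big).
\end{equation}
For (i), fix $\eta<a_d$ and take the first $r$ with $xe^{r(a_d-\eta)}\geq2$. The last factor is at least $1/2$ by Markov's inequality. Hence $-\log\P(W\leq x)\leq Cx^{-\gamma_Wa_d/(a_d-\eta)}$, and we let $\eta\to0$.

For (ii), take $d$ as in the statement and fix small numbers $y_0,\delta>0$. Choose $r$ such that $y:=xe^{ra_d}\in(y_0e^{-a_d},y_0]$, and let $\eta=\delta/r$. Then $r\log p_d(\eta)=o(d^r)$. Under $\P_{d^r}$ and given $\EE$, $W$ is a sum of $d^r$ i.i.d.\ variables with rate $J_\infty$. By (\ref{cramer}), the logarithm of the last factor in (\ref{lowW}) is $-d^r(U(ye^{-\delta})+o(1))$. This is uniform in $y$, by monotonicity and the continuity of $U$. Since $d^r=(y/x)^{\gamma_W}$, we arrive at
$$-x^{\gamma_W}\log\P(W\leq x)\leq(1+C\delta)\,g(\log(1/y))+Cy_0^{\gamma_W}+o(1),$$
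where $C$ does not depend on $y_0$ or $\delta$. Finally, $H_W(\log(1/y))=H_W(\log(1/x))$. We conclude by Lemma \ref{periodic}, letting $y_0$ and $\delta$ tend to $0$.
\end{proof}

\subsection{The case of finitely many environments}
In this section, Assumptions \ref{A1}, \ref{A3} \& \ref{A4} hold. We write $\kappa_\flat$, $\kappa_\sharp$ for $\kappa_{q^\flat}$, $\kappa_{q^\sharp}$. Since $\kappa_q(u)-bu\to-\log q(b)$ as $u\to\infty$, there are $R_1,c_1>0$ such that
\begin{equation}\label{gap}
\kappa_q(u)\geq\kappa_\flat(u)+c_1\qquad(u\geq R_1,\ q\neq q^\flat).
\end{equation}

\begin{lemma}\label{strict}
The function $V$ is strictly decreasing.
\end{lemma}
\begin{proof}
Each $I_q$ is convex and vanishes at $m_q\leq1/\alpha$. Hence $I(y)-I(y')\geq\alpha(y'-y)I(y)$ for $b\leq y\leq y'\leq\mu$. Fix $x>0$ and $h\in(1,\lambda)$. Take a profile of finite cost with $z_\infty\leq x$, and let $i$ be the first index with $z_i\mu^{-i}\leq h^3x$. Since $z_i\geq b^i$, the index $i$ is bounded below in terms of $x$ and $h$, and so $z_{i-1}\geq c$. Replace $z_s$ by $h^3x\mu^s$ for all $s\geq i$. We obtain a profile with terminal value $h^3x$ and $i$-th ratio $y_i'\in[y_i,\mu]$, and the cost has decreased by
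$$z_{i-1}\big(I(y_i)-I(y_i')\big)+\sum_{s>i}z_{s-1}I(y_s).$$
If $z_i\mu^{-i}\geq h^2x$, the sum is at least $c(1/h)z_i$ by (\ref{tail}). Otherwise $y_i'\geq hy_i$, and the first term is at least $z_{i-1}\alpha(h-1)I(\mu/h)$. So $V(h^3x)<V(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite} (i)]
We write $k=k_n$. For later use, we allow any choice of $j=j_n$ for which $x_n:=k/(b^j\mu^{n-j})$ stays in a compact interval $\Gamma\subset(0,\infty)$. How large $L$ must be then depends on $\Gamma$. Both $j$ and $n-j$ are of order $n$. By Corollary \ref{cor} (iii) and (\ref{annloc}),
\begin{equation}\label{f1}
\log\P(Z_n=k)=-b^j(V(x_n)+o(1)).
\end{equation}
In the environment $e(w)$, we have $B_n=o(k)$, because $b_{q^\sharp}<\mu$. So Theorem \ref{local} applies to it, and in particular
\begin{equation}\label{f2}
\P\big(Z_n=k,\ (Q_1,\ldots,Q_n)=e(w)\big)=e^{-\JJ_w+O(n)}.
\end{equation}
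Let $r:=\lfloor j/3\rfloor$. We treat three groups of generations in turn.

\emph{Step 1: after generation $j+L$.} Choose $y<1$ such that $y^2m_q\geq\mu$ for all $q\neq q^\sharp$. If $Q_i\neq q^\sharp$ for some $i\in(j+L,n]$, then $T_j\leq y^2x_n$. By Lemma \ref{strict} and continuity, $V(yx)-V(x)\geq c$ on $\Gamma$. We apply Lemma \ref{window} with $x=yx_n$. For $L$ large enough, it shows that these environments contribute at most $\exp(-b^j(V(x_n)+c/2))$ to $\P(Z_n\leq k)$ when $n$ is large. By (\ref{f1}), this is $o(\P(Z_n=k))$.

\emph{Step 2: between generations $r$ and $j-L$.} Fix $w$. Let $v$ be the saddle point (\ref{saddle}) and $v_i=\kappa_{i,n}(v)$, both in the environment $e(w)$. By (\ref{f1}) and (\ref{f2}), $v_0\geq\JJ_w\geq cb^j$ for large $n$, where $c$ does not depend on $L$. So (\ref{sand}) gives
\begin{equation}\label{f3}
v_i\geq cb^{j-i}-C\qquad(i\leq j-L),
\end{equation}
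which exceeds $R_1$ when $L$ is large. Let $e\in\KK^n$ agree with $e(w)$ after generation $j-L$, and let $v_i^e:=\kappa_{e_{i+1}}\circ\cdots\circ\kappa_{e_n}(v)$. Then $v^e_{j-L}=v_{j-L}$. By (\ref{kappa}), (\ref{gap}) and downward induction,
$$v^e_{i-1}-v_{i-1}\geq b\,(v^e_i-v_i)+c_1\mathbf 1_{\{e_i\neq q^\flat\}}\geq0\qquad(i\leq j-L).$$
If $e_i\neq q^\flat$ for some $i\in(r,j-L]$, the probability of $\{Z_n\leq k\}$ in the environment $e$ is thus at most $e^{vk-v_0^e}\leq\exp(-\JJ_w-c_1b^r)$. By (\ref{f2}), these environments also contribute $o(\P(Z_n=k))$.

\emph{Step 3: up to generation $r$.} Let $F_w$ be the event that $Q_{r+1},\ldots,Q_n$ agree with $e(w)$. We have shown that $\P(Z_n=k)\sim\sum_w\P(Z_n=k,F_w)$. On $F_w$, Markov's inequality and (\ref{sand}) give
$$\P(Z_n\leq k,\ Z_r>b^r|\EE)\leq e^{vk-(b^r+1)v_r}\leq\exp(-\JJ_w+Cb^r-v_r).$$
By (\ref{f3}), $v_r\geq cb^{2r}-C$, so this is negligible compared with (\ref{f2}). Put $u_w:=\P(Z_n=k,F_w|Z_r=b^r)$. By the Markov property,
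\begin{align*}
\P(Z_n=k,F_w)&\sim u_w\prod_{i<r}\E[Q(b)^{b^i}],\\
\P\big(Z_n=k,\ (Q_1,\ldots,Q_n)=e(w)\big)&\sim u_w\prod_{i<r}\P(Q=q^\flat)\,q^\flat(b)^{b^i}.
\end{align*}
The ratio of the two products tends to $C_\flat$, whose $i$-th factor is $1+O(e^{-cb^i})$. With Theorem \ref{local}, this proves the equivalent.

Finally, given $Z_r=b^r$, the laws $Q_1,\ldots,Q_r$ are independent of $\{Z_n=k\}\cap F_w$, and $\P(Q_i\neq q^\flat|Z_r=b^r)\leq Ce^{-cb^{i-1}}$ for $i\leq r$. These bounds are summable, which proves the statement on the conditioned environment.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite} (ii)]
Define
$$\psi(u):=\lim_{l\to\infty}\kappa_\sharp^{\circ l}(u\mu^{-l}),\qquad\Phi(v):=\lim_{l\to\infty}b^{-l}\kappa_\flat^{\circ l}(v),$$
so that $\psi(\mu u)=\kappa_\sharp(\psi(u))$ and $\Phi\circ\kappa_\flat=b\Phi$. The function $e^{-\psi}$ is the Laplace transform of the martingale limit of the Galton--Watson process with law $q^\sharp$. This limit has mean one by Lemma \ref{follow}, and it is not constant since $q^\sharp$ is not a Dirac mass. So $\psi$ is analytic on $(0,\infty)$ and $\psi''<0$. Its functional equation gives $\psi(\infty)=\infty$ and $\mu\psi'(\infty)=b_{q^\sharp}\psi'(\infty)$, whence $\psi'(\infty)=0$.

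The limit defining $\Phi$ is uniform on $[0,\infty)$ by (\ref{kappa}), and on the half-plane $\Re v>R$ by (\ref{half}). With its functional equation, this shows that $\Phi$ is analytic on $(0,\infty)$. It is concave with $\Phi'\geq1$, and $m_{q^\flat}\Phi'(0+)=b\Phi'(0+)$ forces $\Phi'(0+)=\infty$.

For $w\in\KK^{2L}$, put
$$\Psi_w(u):=b^{-L}\,\Phi\circ\kappa_{w_{-L+1}}\circ\cdots\circ\kappa_{w_L}\circ\psi(u\mu^{-L}),\qquad V_w(x):=\sup_{u\geq0}\{\Psi_w(u)-ux\}.$$
These functions do not change when $w$ is extended to $(q^\flat,w,q^\sharp)$. By the above, $\Psi_w$ is analytic, $\Psi_w''<0$, and $\Psi_w'$ maps $(0,\infty)$ onto itself. Therefore $V_w$ is analytic and strictly convex on $(0,\infty)$.

Let $x>0$, $j=\lfloor n/2\rfloor$ and $k_n=\lfloor xb^j\mu^{n-j}\rfloor$. In the environment $e(w)$, the concave functions $u\mapsto b^{-j}\kappa_{0,n}(u\mu^{j-n})$ converge to $\Psi_w$. The supremum defining $V_w(x)$ is attained at a unique interior point, so $b^{-j}\JJ_w\to V_w(x)$. We compare (\ref{f1}) with the equivalent in (i). This shows that on any compact subinterval of $(0,\infty)$, for all $L$ large enough,
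\begin{equation}\label{minw}
V=\min_{w\in\KK^{2L}}V_w.
\end{equation}
This is the first assertion. It also shows that $V\leq V_w$ on $(0,\infty)$ for every word $w$.

Suppose that $V$ is analytic. By (\ref{minw}), $V=V_w$ on $(0,\infty)$ for a single word $w$. Since $\Psi_w(u)=\inf_x\{V_w(x)+ux\}$, we get $\Psi_w\leq\Psi_{w'}$ for every word $w'$. If $q^\flat\neq q^\sharp$, this fails for $w'=(q^\flat,w,q^\flat)$ and large $u$, by (\ref{gap}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite} (iii)]
Let $\kappa:=\min_{q\in\KK}\kappa_q$. It is an increasing homeomorphism of $[0,\infty)$ with $\kappa(v)\geq2v$. It coincides with $\kappa_\sharp$ near $0$ and with $\kappa_\flat$ near infinity. By assumption, there are $v_0>0$ and two laws $q,q'$ which attain the minimum at $v_0$, with $\kappa_q'(v_0)\neq\kappa_{q'}'(v_0)$. Define $(v_i)_{i\in\Z}$ by $v_{i-1}=\kappa(v_i)$. As $v_i\to0$ when $i\to+\infty$, the functional equation of $\psi$ provides $u_0>0$ such that $v_i=\psi(u_0\mu^{-i})$ for all large $i$.

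For $i\neq0$, choose $w_i$ with $\kappa_{w_i}(v_i)=\kappa(v_i)$, taking $q^\sharp$ for $i$ large and $q^\flat$ for $-i$ large. The two choices $w_0=q$ and $w_0=q'$ define two words $w$ and $w'$. By monotonicity, every word $\widetilde w$ satisfies, for $L$ large,
$$\Psi_{\widetilde w}(u_0)\geq b^{-L}\Phi(v_{-L})=\Psi_w(u_0)=\Psi_{w'}(u_0).$$
By (\ref{minw}), it follows that $V(x)+u_0x\geq\Psi_w(u_0)$ for all $x>0$. Equality holds at $x=\Psi_w'(u_0)$ and at $x=\Psi_{w'}'(u_0)$, and these two points are distinct by the chain rule. So $V$ is not strictly convex.

By (\ref{minw}) and analyticity, each compact interval splits into finitely many intervals on which $V$ equals one of the $V_w$. At each junction, $V'(x-)\geq V'(x+)$. If equality held at all junctions, then $V'$ would be strictly increasing and $V$ would be strictly convex. Hence the inequality is strict at some $x$. By Proposition \ref{propV}, it is then strict at every $x\lambda^i$.
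\end{proof}

\end{document}
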